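\documentclass[a4paper,11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\DT}{D_{Z,T}}
\newcommand{\te}{\widetilde{\eta}_g}
\newcommand{\ch}{\mathrm{ch}_g}
\newcommand{\tch}{\widetilde{\mathrm{ch}}_g}
\newcommand{\nk}{\nabla^{\ker,T}}
\newcommand{\nn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Eta forms and quasi-analyticity]{Eta forms, spectral sequences and quasi-analyticity in the adiabatic limit}
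\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a composition of two fibrations, we compute the remainder in the adiabatic limit formula for equivariant eta forms, assuming only that the eta forms in the formula are defined. It is the eta form of one finite dimensional operator, whose Taylor series gives the spectral sequence of Liu and Zhan. When the pages are vector bundles, the remainder is the sum of their terms and of one more term, which accounts for nonzero eigenvalues decaying faster than any power. We prove that such eigenvalues are absent for all data in a Denjoy--Carleman class if and only if the class is quasi-analytic. Thus for real-analytic data Dai's hypothesis on the kernel of the total Dirac operator is automatic. For smooth data the Liu--Zhan formula needs the additional term, and the adiabatic limit of the eta invariant need not exist.
\end{abstract}
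\maketitle

\section{Introduction}

Adiabatic limits of eta invariants go back to Witten \cite{Wi}. Bismut and Cheeger \cite{BC} computed them for invertible fiberwise Dirac operators, and found the eta form in doing so. Dai \cite{Dai} allowed a fiberwise kernel of constant rank. His formula contains the signed number of very small eigenvalues, and assumes that the dimension of the kernel of the total Dirac operator is eventually constant. In \cite[\S3.1]{Go} this is ensured by assuming analytic dependence on the adiabatic parameter.

For families, Bunke and Ma \cite{BM} expressed the remainder for signature operators through the Leray spectral sequence. Liu \cite{L17,L21,L23} treated equivariant Dirac operators and wrote the remainder in terms of higher spectral flows \cite{DZ}. To make it explicit, Liu and Zhan \cite{LZ} attached a spectral sequence to any Dirac operator, following Berthomieu and Bismut \cite{BB}. They added two hypotheses: the pages are vector bundles, and the total kernel has constant rank during the whole deformation.

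In this paper we compute the remainder near the adiabatic limit without these two hypotheses. We then determine the regularity classes in which the spectral sequence suffices to describe it.

We first fix the setting. Let $G$ be a compact Lie group. Let $\pi_X:W\to V$ and $\pi_Y:V\to S$ be equivariant submersions of closed $G$-manifolds with oriented fibers $X$ and $Y$, where $G$ acts trivially on $S$. Let $Z$ be the fiber of $\pi_Y\circ\pi_X$. We choose invariant horizontal bundles, vertical metrics, and Clifford modules with Clifford connections $\cE_X,\cE_Y$ for $\pi_X,\pi_Y$, and write $\cF_X$ for the data of $\pi_X$. The composition carries the lifted horizontal bundle, the metric $\pi_X^*g^{TY}\oplus T^{-2}g^{TX}$ and the module $\cE=\pi_X^*\cE_Y\widehat\otimes\cE_X$. We call this family $\cF_{Z,T}$. Its Dirac operator is
\begin{equation}
\DT=TD_X+D_H+T^{-1}C,
\end{equation}
where $D_X$ is the Dirac operator along $X$, $D_H$ is the horizontal Dirac operator and $C$ is an endomorphism \cite[\S3.3]{LZ}. Let $p$ be the orthogonal projection onto $\ker D_X$ and set $D_1=pD_Hp$, acting on the range of $p$.

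\begin{assumption}\label{ass}
$\cK=\ker D_X$ is a vector bundle over $V$, and $\sE_2=\ker D_1$ is a vector bundle over $S$.
\end{assumption}

This assumption is in force throughout. It is needed to define the eta forms on the right of \eqref{main} below. The operator $D_1$ is the Dirac operator along $Y$ twisted by $\cK$ (doubled if $X$ and $Y$ are both odd dimensional). Let $\widetilde\eta_{g,Y}$ be its eta form if $\dim X$ is even, and $0$ if $\dim X$ is odd (cf.\ \cite[Theorem 1.6]{L23}).

Whenever $\ker\DT$ is a vector bundle over $S$, we denote its induced connection by $\nk$ and define the remainder $R_g(T)$, for $g\in G$, by
\begin{equation}\label{main}
\te(\cF_{Z,T})\equiv\widetilde\eta_{g,Y}+\int_{Y^g}I_g\,\te(\cF_X)+\mathrm{CS}_g(T)+R_g(T).
\end{equation}
Here $\equiv$ is equality modulo exact forms, $I_g=\widehat{\mathrm A}_g(TY,\nabla^{TY})\ch(\cE_Y/\mathcal S)$, and
\[
\mathrm{CS}_g(T)=\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g\big(TZ,\pi_X^*\nabla^{TY}\oplus\nabla^{TX},\nabla^{TZ,T}\big)\ch(\cE/\mathcal S),
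\]
which tends to $0$ as $T\to\infty$ \cite[Proposition 4.5]{L17}.

The spectral sequence of \cite{LZ} consists of spaces $\sE_2\supset\sE_3\supset\cdots\supset\sE_\infty$ and operators $D_r$ on $\sE_r$ with kernel $\sE_{r+1}$ (Section \ref{s:ss}). Suppose that the $\sE_r$ are bundles, with induced connections $\nabla^r$, and that $\ker\DT$ is a bundle over $S\times[1,\infty)$. Then \cite[Theorem 1.5]{LZ} asserts that $\ker\DT\simeq\sE_\infty$ and that, with the sign conventions of Section \ref{s:eta},
\begin{equation}\label{LZ}
R_g(T)\equiv\sum_{r\ge2}\te(\sE_r,\nabla^r,D_r)-\tch(\nabla^\infty,\nk).
\end{equation}

Put $t=1/T$. In Section \ref{s:eff} we construct a canonical isometry $U_t$ from $\sE_2$ onto the sum of the small eigenspaces of $\DT$. The \emph{effective operator} $H(t)=U_t^*\DT U_t$ is an endomorphism of $\sE_2$ which is smooth up to $t=0$. The finite dimensional eta forms in the next statements are defined in \eqref{rel}.

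\begin{theorem}\label{A}
There is $T_0$ such that, for every $T\ge T_0$ at which $\ker\DT$ is a vector bundle over $S$,
\[
R_g(T)\equiv\te\big(\sE_2,\nabla^2,H(1/T);\nk\big).
\]
\end{theorem}

\begin{theorem}\label{B}
Suppose that all $\sE_r$ are vector bundles. After a smooth unitary change of frame which is the identity at $t=0$,
\begin{equation}\label{block}
H(t)=\bigoplus_{r\ge2}t^{r-1}H_r(t)\oplus H_\infty(t)\quad\text{on}\quad\sE_2=\bigoplus_{r\ge2}(\sE_r\ominus\sE_{r+1})\oplus\sE_\infty,
\end{equation}
where $H_r(0)=D_r$ and $H_\infty(t)=O(t^\infty)$. For $T$ as in Theorem \ref{A},
\begin{equation}\label{corr}
R_g(T)\equiv\sum_{r\ge2}\te(\sE_r,\nabla^r,D_r)+\te\big(\sE_\infty,\nabla^\infty,H_\infty(1/T);\nk\big).
\end{equation}
\end{theorem}

If $H_\infty=0$, then \eqref{corr} is \eqref{LZ}. Our main result decides when this is guaranteed. We use Denjoy--Carleman classes $C^M$, which are recalled in Section \ref{s:DC}. The real-analytic class is quasi-analytic, while the Gevrey classes of order $>1$ are not.

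\begin{theorem}\label{C}
Let $C^M$ be a Denjoy--Carleman class.
\begin{enumerate}
\item Suppose that $C^M$ is quasi-analytic and that the data are of class $C^M$ on each fiber $Z$. Then there is $T_0$ such that $\dim\ker\DT\ge\dim\sE_\infty$ at every point of $S$ for all $T\ge T_0$. If the $\sE_r$ are vector bundles, then $H_\infty=0$. In this case $\ker\DT$ is a vector bundle over $S\times[T_0,\infty)$ isomorphic to $\sE_\infty$, and \eqref{LZ} holds for all $T\ge T_0$.
\item Suppose that $C^M$ is not quasi-analytic. Let $S$ be a point, $G=\{e\}$, and let $Z\to Y$ be the projection of flat tori $\mathbb T^3\to\mathbb T^2$. There are two unitary connections of class $C^M$ on the trivial bundle of rank $3$ for which $\cK$ is a line bundle, $\sE_2=\sE_\infty$ has dimension $2$, and
\begin{enumerate}
\item for the first, $\dim\ker\DT=1$ and $R_e(T)=1/2$ for all large $T$;
\item for the second, $\eta(\DT)$ has no limit as $T\to\infty$.
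\end{enumerate}
\end{enumerate}
\end{theorem}

When $S$ is a point, only the hypothesis on $\cK$ remains, and we obtain Dai's formula without his second hypothesis.

\begin{corollary}
Let $S$ be a point and $\dim Z$ odd. If the data are real-analytic, or of a quasi-analytic class, and $\ker D_X$ has constant rank, then $\dim\ker\DT=\dim\sE_\infty$ for large $T$, and
\[
\lim_{T\to\infty}\eta(\DT)=2\int_YI_e\,\widetilde\eta_e(\cF_X)+\eta(D_1)+\sum_{r\ge2}\operatorname{sign}(D_r).
\]
\end{corollary}

If the ranks of the $\sE_r$ jump, the spectral sequence cannot replace the effective operator, even for analytic data.

\begin{proposition}\label{D}
There are two real-analytic families over $S=S^1$ with the same $(\sE_2,\nabla^2)$ and the same $(\sE_r,D_r)$ at every point of $S$, such that for all large $T$ both operators $\DT$ are invertible and $\int_SR_e(T)$ equals $1$ for one family and $-1$ for the other.
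\end{proposition}

\begin{remark}
(1) After $g^{TX}$ is multiplied by a constant, the example in Theorem \ref{C}(2a) satisfies every hypothesis of \cite[Theorem 1.5]{LZ}, and the conclusion fails. The step that fails is \cite[Corollary 5.3]{LZ}, whose proof does not allow for nonzero eigenvalues of size $O(T^{-\infty})$. Dai's theorem is not affected, since it counts all very small eigenvalues. For signature operators $H_\infty=0$ because the Leray spectral sequence converges.

(2) If $H_\infty=0$ and $\ker\DT$ is a bundle over $S\times[1,\infty)$, the anomaly formula of \cite{L17} extends \eqref{LZ} to all $T\ge1$. So the statement of \cite{LZ} is correct for quasi-analytic data.

(3) Our results on spectra hold for arbitrary Clifford modules. In statements about eta forms we take $\cE_Y$ to be an equivariant spin$^c$ spinor bundle and $\cE_X$ to be such a bundle twisted by any vector bundle. We need this only to quote results that are published in that setting, chiefly Theorem \ref{Liu}. The extension of the theory to Clifford modules is indicated in \cite{L23} and used in \cite{LZ}, and our arguments apply to it unchanged. We prove nothing about the case where the rank of $\ker D_X$ jumps.
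\end{remark}

Analytic perturbation theory does not give Theorem \ref{C}(1), because $\DT$ is not elliptic for imaginary $T$. We show instead that the small spectrum stays isolated on a whole half-plane $\Re T\ge T_0$, with an expansion whose error is controlled by the class $C^M$. Carleman's uniqueness theorem \cite{Ca} then applies. This use of a uniqueness theorem is familiar from Borel summation of perturbation series \cite{GGS}. Formal expansions of the small eigenvalues and their relation to spectral sequences come from \cite{MM,Dai,Fo,BB}; see \cite{FaL} for analytic paths of elliptic operators.

\medskip
\textbf{Notation.} The symbol $\|\cdot\|$ denotes the $L^2$-norm on a fiber $Z$ or an operator norm, and inner products are linear in the first variable. The constants $L$ and $T_0$ may increase from line to line. Bundles, isometries and connections are $G$-invariant, and connections are Hermitian.

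\section{Equivariant eta forms}\label{s:eta}

Section 2.1 fixes conventions and states the functoriality theorem that we quote. Section 2.2 collects properties of finite dimensional eta forms and shows that they measure the effect of a finite rank perturbation.

\subsection{Eta forms with perturbation}

We follow \cite{L17,L21}. The fibers of a geometric family $\cF$ over $S$ may have several components of the same parity, and dimension zero is allowed. In the even case Clifford modules are $\mathbb Z_2$-graded. In the odd case they are ungraded; an auxiliary grading is absorbed by reversing the Clifford action on its odd part. An operator is \emph{admissible} if it is self-adjoint, commutes with $G$ and, in the even case, is odd. To a path of superconnections $\mathbb B_u$ one attaches the form
\begin{equation}\label{def}
-\int_0^\infty\Big\{\psi\,\widetilde{\mathrm{Tr}}\Big[g\exp\Big(-\big(\mathbb B_u+du\wedge\partial_u\big)^2\Big)\Big]\Big\}^{du}du,
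\end{equation}
where $\widetilde{\mathrm{Tr}}$ is the supertrace or the odd part of the trace, and $\psi$ is the normalization of \cite{L17}.

Let $B_u=\sqrt uD+\nabla-c(\mathcal T)/(4\sqrt u)$ be the Bismut superconnection of $\cF$. Let $A$ be an admissible family of smoothing operators such that $\ker(D+A)$ is a vector bundle. We define $\te(\cF,A)$ by \eqref{def} with $\mathbb B_u=B_u+\sqrt u\chi(u)A$, where $\chi=0$ near $0$ and $\chi=1$ near $\infty$. Modulo exact forms it is independent of $\chi$. If $D+A$ is invertible, $A$ is called a \emph{perturbation operator}. The Bismut--Cheeger form is $\te(\cF)=\te(\cF,0)$. Over a point it is half the eta invariant, and in general
\begin{equation}\label{trans}
d\te(\cF)=\int_{Z^g}\widehat{\mathrm A}_g(TZ)\ch(\cE/\mathcal S)-\ch(\ker D,\nabla^{\ker}),
\end{equation}
where the last term is absent in the odd case.

\begin{theorem}[Liu \cite{L21}]\label{Liu}
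Let $A_X$ be a perturbation operator for $\cF_X$, and let $\kappa=1\widehat\otimes A_X$ be its lift to $\cE$. For large $T$ the operator $\DT+T\kappa$ is invertible, and for every perturbation operator $A$ of $\cF_{Z,T}$,
\[
\te(\cF_{Z,T},A)\equiv\int_{Y^g}I_g\,\te(\cF_X,A_X)+\mathrm{CS}_g(T)+\ch\big(\mathrm{sf}_G\{\DT+T\kappa,\DT+A\}\big).
\]
\end{theorem}

This is the functoriality theorem of \cite{L21}, with the left side moved from $\cF_{Z,1}$ to $\cF_{Z,T}$ by the anomaly formula of the same paper (Theorems 0.3 and 0.2 of the arXiv version). The higher spectral flow is taken with respect to the positive spectral projections. We use only that it vanishes if the two operators are joined, through invertible operators, by a path of bounded admissible perturbations.

\subsection{Finite dimensional eta forms}

Let $E\to S$ be a Hermitian vector bundle with connection $\nabla$, graded in the even case. Let $H$ be an admissible endomorphism whose kernel is a bundle, with orthogonal projection $Q$. We define $\te(E,\nabla,H)$ by \eqref{def} with $\mathbb B_u=\nabla+\sqrt uH$. In the even case $\tch(\nabla,\nabla')$ is the Chern--Simons class with differential $\ch(\nabla')-\ch(\nabla)$. In the odd case we set $\tch=0$. For any connection $\nabla^{\ker}$ on $\ker H$, put
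\begin{equation}\label{rel}
\te(E,\nabla,H;\nabla^{\ker})=\te(E,\nabla,H)-\tch(Q\nabla Q,\nabla^{\ker}).
\end{equation}
This is additive under direct sums.

\begin{lemma}\label{fin}
\begin{enumerate}
\item[(a)] $\te(E,\nabla',H;\nabla^{\ker})\equiv\te(E,\nabla,H;\nabla^{\ker})+\tch(\nabla,\nabla')$.
\item[(b)] Modulo exact forms, \eqref{rel} is constant along a smooth path $H_s$ of constant rank, if $\nabla^{\ker}$ is transported by a smooth path of isometries $\ker H_0\to\ker H_s$.
\item[(c)] In the even case, $\te(E,\nabla,H)=0$ if $H$ is a parallel involution. In the odd case one always has $\te(E,\nabla,H)\equiv\frac12\ch(E^{>0})-\frac12\ch(E^{<0})$, where $E^{>0},E^{<0}$ are the spectral subbundles of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[\S9.1]{BGV}, the differential of \eqref{rel} is $\ch(E,\nabla)-\ch(\ker H,\nabla^{\ker})$ in the even case and $0$ in the odd case. Applying this over $S\times[0,1]$ and integrating along $[0,1]$ gives (a) and (b).

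If $H$ is a parallel involution and $\Omega$ is the curvature of $\nabla$, the integrand of \eqref{def} is $e^{-u}/(2\sqrt{\pi u})$ times the normalized supertrace or trace of $gHe^{-\Omega}$. The supertrace vanishes since $H$ is odd, and the trace gives the stated value. In the odd case (a) and (b) reduce a general $H$ to the direct sum of $0$ and a parallel involution.
\end{proof}

The next lemma extends the comparison of eta forms in \cite[\S2]{L23}.

\begin{lemma}\label{exc}
Let $F$ be a finite rank subbundle of the bundle of smooth sections of $\cF$, invariant under $D$, $G$ and the grading, and containing $\ker D$. Let $P$ be the orthogonal projection onto $F$ and let $A=PAP$ be admissible. If $\ker D$ and $\ker(D+A)$ are bundles, then
\[
\te(\cF,A)-\te(\cF)\equiv\te\big(F,P\nabla P,(D+A)|_F\big)-\te\big(F,P\nabla P,D|_F\big).
\]
\end{lemma}

\begin{proof}
Set $B^0_u=\sqrt uD+P\nabla P+(1-P)\nabla(1-P)$. Let $\chi_1$ and $\chi_2$ be cut-off functions rising from $0$ to $1$ on $[1,2]$ and $[2,3]$ respectively. For $A'\in\{0,A\}$ consider, over $S\times[0,1]_s$,
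\[
(1-s\chi_1(u))B_u+s\chi_1(u)B_u^0+\sqrt u\chi_2(u)A'+ds\wedge\partial_s .
\]
For $u\le1$ this does not depend on $s$. For $u\ge3$ it is the rescaling of a fixed superconnection with degree zero part $D+A'$. By the large time theorem \cite[Theorems 9.19, 9.23 and \S9.5]{BGV}, its transgression integral converges, and its Chern character form tends to that of $\ker(D+A')$ with the compressed connection (to $0$ in the odd case). This kernel lies in $F$, so the compressed connection does not depend on $s$. By Stokes' formula, $\te(\cF,A')$ can be computed modulo exact forms at $s=1$.

At $s=1$ the two paths agree for $u\le2$. For $u\ge2$ both are block diagonal, with the same block on $F^\perp$. So the difference of the two integrals is the corresponding difference on $F$. On $F$ we may replace $\chi_2$ by $1$, again by Stokes' formula.
\end{proof}

\section{The effective operator and the spectral sequence}

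In Section 3.1 we estimate the resolvent of $\DT$ for complex $T$. In Section 3.2 we construct $H(t)$, and in Section 3.3 we read off the spectral sequence from it. The estimates in Sections 3.1 and 3.2 are uniform on $S$.

\subsection{The resolvent on a half-plane}

Put $q=1-p$ and $\Theta=pD_Hq+qD_Hp$. Clifford multiplication by $TY$ anticommutes with $D_X$ and commutes with $p$. It follows that $D_XD_H+D_HD_X$ is a first order differential operator along $X$, and that $[D_H,p]$ is smoothing along $X$. Hence $\Theta=[p,D_H]q+q[D_H,p]$ is bounded on every Sobolev space of $Z$.

\begin{lemma}\label{res}
For each $m>0$ there are $T_0$ and $L$ with the following property. Let $\Re T\ge T_0$ and $|\lambda|\le1$. Let $a=pap$ be a bounded operator such that $D_1+a-\lambda$ has an inverse of norm at most $m$ on the range of $p$. Then $\DT+a-\lambda:H^1\to L^2$ is invertible, and
\[
\big\|(\DT+a-\lambda)^{-1}-(D_1+a-\lambda)^{-1}p\big\|\le L/\Re T.
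\]
\end{lemma}

\begin{proof}
Write $x=\Re T$ and $B=qD_Hq$. For smooth $s=qs$, ellipticity and the spectral gap of $D_X$ give $\|s\|\le L\|D_Xs\|$ and $|\langle(D_XB+BD_X)s,s\rangle|\le L\|D_Xs\|^2$. We have
\begin{multline*}
T^{-1}\big\langle(TD_X+B)s,(\overline TD_X+B)s\big\rangle\\
=T\|D_Xs\|^2+T^{-1}\|Bs\|^2+\langle(D_XB+BD_X)s,s\rangle .
\end{multline*}
Let $\nu^2=\|D_Xs\|^2+|T|^{-2}\|Bs\|^2$. The real part of the right side is at least $(x-L)\nu^2$. The modulus of the left side is at most $\sqrt2\,\nu\|(TD_X+B)s\|$. Thus for large $x$,
\begin{equation}\label{coer}
\|(TD_X+B-\lambda)s\|\ge L^{-1}x\|s\|,\qquad s\in qH^1 .
\end{equation}
The symbol of $TD_X+D_H$ has square $T^2|\xi_X|^2+|\xi_Y|^2$, which does not vanish for $x>0$ and $\xi\ne0$. So $TD_X+D_H-\Theta=D_1\oplus(TD_X+B)$ is Fredholm for $x>0$. Its second summand has index zero, being self-adjoint for real $T$. By \eqref{coer}, $TD_X+B-\lambda$ is invertible on the range of $q$, with inverse $O(1/x)$.

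Let $R$ be the inverse of $(D_1+a-\lambda)\oplus(TD_X+B-\lambda)$ and put $N=R(\Theta+T^{-1}C)$. The block $pNq$ is $O(1)$, and the other three blocks are $O(1/x)$. Therefore $N^2$ and $NR$ are $O(1/x)$, and $(1+N)^{-1}=(1-N)(1-N^2)^{-1}$ is uniformly bounded. The required inverse is $(1+N)^{-1}R=R-(1+N)^{-1}NR$.
\end{proof}

\subsection{The effective operator}\label{s:eff}

By Assumption \ref{ass} there is $c\in(0,1)$ such that $D_1$ has no nonzero eigenvalue in $[-2c,2c]$. Let $\Gamma$ be the circle $|\lambda|=c$ and let $p_2$ be the projection onto $\sE_2$. By Lemma \ref{res},
\begin{equation}\label{PT}
P_T=\frac1{2\pi i}\int_\Gamma(\lambda-\DT)^{-1}d\lambda,\qquad
\DT P_T=\frac1{2\pi i}\int_\Gamma\lambda(\lambda-\DT)^{-1}d\lambda
\end{equation}
are bounded and holomorphic for $\Re T\ge T_0$, and $P_T=p_2+O(1/\Re T)$. For real $T=1/t\ge T_0$ we define an isometry of $\sE_2$ onto the range of $P_T$, and the effective operator, by
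\[
U_t=P_Tp_2(p_2P_Tp_2)^{-1/2},\qquad H(t)=U_t^*\DT U_t .
\]
We identify $\ker H(t)$ with $\ker\DT$ by $U_t$.

Let $G_X=D_X^{-1}q$ and $R_\lambda=(D_1-\lambda)^{-1}p$. For a smooth section $f$ and $\lambda\in\Gamma$, define smooth sections $u_k$ by $u_{-1}=0$, $qu_0=0$ and
\begin{equation}\label{rec}
\begin{aligned}
pu_k&=R_\lambda\big(\delta_{k0}f-\Theta qu_k-Cu_{k-1}\big),\\
qu_{k+1}&=G_X\big(\delta_{k0}f-(D_H-\lambda)u_k-Cu_{k-1}\big).
\end{aligned}
\end{equation}
Then $D_Xu_{k+1}+(D_H-\lambda)u_k+Cu_{k-1}=\delta_{k0}f$. Hence, for $N\ge1$,
\begin{multline}\label{err}
(\DT-\lambda)^{-1}f-\sum_{k\le N}T^{-k}u_k\\
=-T^{-N}(\DT-\lambda)^{-1}\big((D_H-\lambda)u_N+Cu_{N-1}+T^{-1}Cu_N\big).
\end{multline}

\begin{lemma}
$U_t$, as a map into smooth sections, and $H(t)$ extend smoothly to $S\times[0,1/T_0]$. The map $U_0$ is the inclusion and $H(0)=0$.
\end{lemma}

\begin{proof}
For large real $T$, expanding the square gives
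\[
\|(TD_X+D_H)s\|^2\ge\|D_Xs\|^2+\|D_Hs\|^2-LT\|s\|^2 .
\]
As $D_X+D_H$ is elliptic, $\|s\|_{H^1}\le L(\|\DT s\|+T\|s\|)$. So $(\DT-\lambda)^{-1}:L^2\to H^1$ is $O(T)$. The derivatives of $\DT$ in $t$ and along $S$, and its commutators with covariant derivatives along $Z$, are first order operators along $Z$ with coefficients of polynomial growth in $T$. By induction, each derivative of the resolvent in $t$, $\lambda$ and along $S$ has polynomially bounded norm on each Sobolev space.

By the Sobolev inequality, for each $m$ there is $k(m)$, independent of $N$, such that all derivatives of order at most $m$ of the right side of \eqref{err} are $O(t^{N-k(m)})$. Since $N$ is arbitrary, $(\DT-\lambda)^{-1}f$ is smooth up to $t=0$, with value $R_\lambda f$ there. Now apply \eqref{PT} to local sections $f$ of $\sE_2$.
\end{proof}

\subsection{The spectral sequence}\label{s:ss}

Fix a point of $S$. For $r\ge2$, let $\sE_r$ be the space of values $s(0)$ of smooth curves $s(t)$ of smooth sections with $D_{Z,1/t}s(t)=O(t^{r-1})$. For two such curves set
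\begin{equation}\label{Dr}
\langle D_rs(0),s'(0)\rangle=\lim_{t\to0}t^{1-r}\langle D_{Z,1/t}s(t),s'(t)\rangle .
\end{equation}
The limit depends on the curve $s'$ only through $s'(0)$, and by symmetry on $s$ only through $s(0)$. So $D_r$ is a well-defined admissible operator on $\sE_r$. Expanding $s(t)$ in powers of $t$ shows that these are the spaces and operators of \cite[\S3.2]{LZ}, and that $\sE_2=\ker D_1$. Put $\sE_\infty=\bigcap_r\sE_r$.

The connection $\nabla^{\sE,T}$ in the Bismut superconnection of $\cF_{Z,T}$ equals ${}^0\nabla^{\sE}+O(1/T)$, where ${}^0\nabla^{\sE}$ is the unitary connection induced by the tensor product connection on $\cE$ \cite[\S3.3]{LZ}. If $\sE_r$ is a bundle, $2\le r\le\infty$, then $\nabla^r$ denotes the compression of ${}^0\nabla^{\sE}$ to it.

\begin{lemma}\label{diag}
At each point of $S$ we have $\ker D_r=\sE_{r+1}$, and there is a smooth unitary $V_t$ with $V_0=1$ such that $V_t^*H(t)V_t$ has the form \eqref{block} for small $t$. If all $\sE_r$ are bundles, $V_t$ can be chosen smooth on $S\times[0,1/T_0]$, equivariant and even.
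\end{lemma}

\begin{proof}
The substitutions $v=U_t^*s$ and $s=U_tv$ show that $\sE_r$ and $D_r$ can be defined with $H(t)$ in place of $D_{Z,1/t}$, using curves $v(t)$ in $\sE_2$. We apply the reduction process of \cite[Chapter II, \S2.3]{Ka}. Suppose that $H(t)$ has been brought to the form
\[
\bigoplus_{2\le j<r}t^{j-1}H_j(t)\oplus t^{r-1}H^{(r)}(t),
\]
with all $H_j(0)$ invertible and $H^{(r)}$ smooth. For $r=2$ this holds because $H(0)=0$. By the definitions, the last block acts on $\sE_r$ and $H^{(r)}(0)=D_r$.

Let $\Pi_t$ be the spectral projection of $H^{(r)}(t)$ for a small fixed disc about $0$. Conjugation by the unitary part of $\Pi_t\Pi_0+(1-\Pi_t)(1-\Pi_0)$ makes $H^{(r)}(t)$ preserve $\ker D_r$. The block on $\ker D_r$ vanishes at $t=0$, so it is divisible by $t$. This is the required form for $r+1$, and it shows that $\sE_{r+1}=\ker D_r$.

Once $\sE_r=\sE_\infty$, no further conjugation occurs, and the last block is divisible by every power of $t$. If the ranks are locally constant, each of the finitely many conjugations is defined and smooth over all of $S$.
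\end{proof}

\section{The proof of Theorems \ref{A} and \ref{B}}

In Section 4.1 we deform the perturbation of Theorem \ref{Liu} to one of finite rank and apply Lemma \ref{exc}. In Section 4.2 we split the result according to \eqref{block}.

\subsection{Proof of Theorem \ref{A}}

We first make $D_X$ invertible, by the device used in \cite{L23} (see also \cite{FrL}). If $\dim X$ is odd, let $\cF_X'=\cF_X$, let $A_X$ be the projection onto $\cK$, and set $\epsilon=1$. If $\dim X$ is even, let $\cF_X'$ be the disjoint union of $\cF_X$ and the zero dimensional family $\cK^{\mathrm{op}}$, which is $\cK$ with the opposite grading. In this case let $A_X$ interchange $\cK$ and $\cK^{\mathrm{op}}$ and vanish on $\cK^\perp$, and set $\epsilon=0$. Lemmas \ref{exc} and \ref{fin}(c), applied over $V^g$, give
\begin{equation}\label{e1}
\te(\cF_X',A_X)\equiv\te(\cF_X)+\tfrac\epsilon2\ch(\cK).
\end{equation}

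We mark the objects built from $\cF'_X$ with a prime. For even $\dim X$ we have $\DT'=\DT\oplus(-D_1)$, $\sE_2'=\sE_2\oplus\sE_2^{\mathrm{op}}$ and $H'=H\oplus0$. In both cases $\te(\cF'_{Z,T})=\te(\cF_{Z,T})-\widetilde\eta_{g,Y}$, and $\mathrm{CS}_g(T)$ is unchanged. The lift $\kappa$ of $A_X$ satisfies $\kappa^2=p'$, anticommutes with $D_1'$, and is parallel for the compression of ${}^0\nabla^{\sE}$ to the range of $p'$. So it restricts to a parallel involution of $(\sE_2',\nabla'^{\,2})$.

For $s\in[0,1]$ put $a_s=\kappa\big((1-s)T+sc\,p_2'\big)$. On the range of $p'$,
\[
(D_1'+a_s)^2=D_1'^{\,2}+a_s^2\ge c^2 .
\]
The constants in Lemma \ref{res} do not depend on $\|a\|$. Hence for $T\ge T_0$ all the operators $\DT'+a_s$ are invertible, with uniformly bounded inverses. The finite rank operator $A=c\,U_t'\kappa U_t'^*$ differs from $a_1$ by $O(t)$, so the segment from $\DT'+a_1$ to $\DT'+A$ also consists of invertible operators. Thus the higher spectral flow in Theorem \ref{Liu} vanishes, and by \eqref{e1},
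\begin{equation}\label{e2}
\te(\cF'_{Z,T},A)\equiv\int_{Y^g}I_g\,\te(\cF_X)+\mathrm{CS}_g(T)+\frac\epsilon2\int_{Y^g}I_g\,\ch(\cK).
\end{equation}

Let $\nabla_t=U_t^*\nabla^{\sE,T}U_t$. Its compression to $\ker H(t)$ is $\nk$. By Lemma \ref{exc} for the range of $P_T'$, the left side of \eqref{e2} is
\[
\te(\cF_{Z,T})-\widetilde\eta_{g,Y}+\te(\sE_2',\nabla_t',H'(t)+c\kappa)-\te(\sE_2,\nabla_t,H(t)).
\]
Since $\|H(t)\|<c$, Lemma \ref{fin}(a), (b) gives
\begin{align*}
\te(\sE_2',\nabla_t',H'(t)+c\kappa)&\equiv\te(\sE_2',\nabla'^{\,2},\kappa)+\tch(\nabla^2,\nabla_t),\\
\te(\sE_2,\nabla_t,H(t))&\equiv\te(\sE_2,\nabla^2,H(t);\nk)+\tch(\nabla^2,\nabla_t).
\end{align*}
Comparing with \eqref{main}, we see that it remains to prove
\[
\te(\sE_2',\nabla'^{\,2},\kappa)\equiv\frac\epsilon2\int_{Y^g}I_g\,\ch(\cK).
\]

We use Lemma \ref{fin}(c), and \eqref{trans} for the family along $Y$ twisted by $\cK$. If $\dim X$ is even, both sides vanish; for odd $\dim Z$ this is because the two eigenbundles of $\kappa$ are isomorphic. If $\dim X$ is odd and $\dim Y$ is even, $\kappa$ is the chirality grading of $\ker D_1$, and both sides equal half the Chern character of this graded bundle. If both dimensions are odd, the left side is zero and the right side is exact. This proves Theorem \ref{A}.\qed

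\subsection{Proof of Theorem \ref{B}}

The decomposition \eqref{block} is Lemma \ref{diag}. Apply Lemma \ref{fin}(b) first to the path $V_{st}^*H(t)V_{st}$, and then to the segments from $t^{r-1}H_r(t)$ to $D_r$, which are invertible on $F_r=\sE_r\ominus\sE_{r+1}$ for small $t$. This replaces $H(t)$ in Theorem \ref{A} by $\bigoplus_rD_r|_{F_r}\oplus H_\infty(t)$. The kernel is now identified with $\ker\DT$ by $U_tV_t$.

For any admissible $J$ of constant rank on $\sE_{r+1}$,
\[
\te(\sE_r,\nabla^r,D_r|_{F_r}\oplus J;\nabla^{\ker})\equiv\te(\sE_r,\nabla^r,D_r)+\te(\sE_{r+1},\nabla^{r+1},J;\nabla^{\ker}).
\]
Indeed, let $\nabla^{F_r}$ be the compression of $\nabla^r$ to $F_r$. By Lemma \ref{fin}(a), both sides are equal to
\[
\te(F_r,\nabla^{F_r},D_r)+\te(\sE_{r+1},\nabla^{r+1},J;\nabla^{\ker})+\tch(\nabla^{F_r}\oplus\nabla^{r+1},\nabla^r).
\]
Induction on $r$ gives \eqref{corr}.\qed

\section{The proof of Theorem \ref{C}(1)}

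Section 5.1 recalls the classes $C^M$ and Carleman's theorem. In Section 5.2 we bound the coefficients in \eqref{rec}, and in Section 5.3 we conclude.

\subsection{Denjoy--Carleman classes}\label{s:DC}

Let $M_n=n!\,m_n$, where $(m_n)$ is nondecreasing and logarithmically convex, $m_0=1$, and $M_{n+1}\le L^{n+1}M_n$. Then $m_jm_k\le m_{j+k}$. The class $C^M$ consists of the functions that locally satisfy $|\partial^\alpha f|\le L^{|\alpha|+1}M_{|\alpha|}$ for some $L$. It contains the analytic functions and is stable under products, derivatives and composition with analytic maps.

By the Denjoy--Carleman theorem \cite[Theorems 19.10, 19.11]{Ru}, the following are equivalent, and define \emph{quasi-analyticity}: $C^M(\mathbb R)$ contains no nonzero function of compact support; $\sum M_n/M_{n+1}=\infty$; and
\begin{equation}\label{DC}
\int_1^\infty\frac{\log\tau(x)}{x^2}\,dx=\infty,\qquad\tau(x)=\sup_n\frac{x^n}{M_n}.
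\end{equation}

We say that the data are of class $C^M$ on a fiber $Z$ if $Z\to Y$ and the bundles are real-analytic, while the metrics, horizontal bundle, Clifford actions and connections have $C^M$ coefficients. No regularity beyond smoothness is required along $S$.

Let $\mathcal A$ be the space of holomorphic functions $F$ on $\Re T>T_0$ for which there are numbers $a_k$ and $L$ with
\begin{equation}\label{alg}
\Big|F(T)-\sum_{k<N}a_kT^{-k}\Big|\le L^{N+1}M_N|T|^{-N}\qquad(N\ge0,\ \Re T>T_0).
\end{equation}

\begin{lemma}[Carleman \cite{Ca}]\label{uniq}
$\mathcal A$ is an algebra. If $C^M$ is quasi-analytic and $F\in\mathcal A$ is $O(T^{-\infty})$ on the real axis, then $F=0$.
\end{lemma}

\begin{proof}
Let $r_NF$ be the difference in \eqref{alg}. The first claim follows from $|a_k|\le L^{k+1}M_k$, from $M_kM_{N-k}\le M_N$, and from
\[
r_N(FF')=(r_NF)F'+\sum_{k<N}a_kT^{-k}r_{N-k}F' .
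\]
Under the second hypothesis all $a_k$ vanish, so $|F(T)|\le L/\tau(|T|/L)$. By \eqref{DC}, $\int_{\mathbb R}\log|F(T_0+1+iy)|\,(1+y^2)^{-1}dy=-\infty$. A bounded holomorphic function on a half-plane with this property is zero.
\end{proof}

\subsection{Growth of the coefficients}

We work on one fiber $Z$ with data of class $C^M$. The number $T_0$ is that of Section \ref{s:eff}, so it does not depend on the fiber. The other constants may.

\begin{proposition}\label{gev}
If $f$ is a real-analytic section and $f'\in L^2$, then $T\mapsto\langle\DT P_Tf,f'\rangle$ belongs to $\mathcal A$.
\end{proposition}

\begin{proof}
\emph{Step 1: norms.} By \cite{Gr} there are finitely many analytic vector fields spanning $TY$ everywhere. Let $\nabla_j$ be the covariant derivatives along their horizontal lifts. Then $D_H=\sum_jc_j\nabla_j+e$, where the $c_j$ are Clifford multiplications by $C^M$ vector fields on $Y$, and $e$ is a $C^M$ endomorphism. Put $\delta_j=[\nabla_j,\cdot\,]$, and let $\nabla_I,\delta_I$ be the products along a word $I$. For $\rho>0$, a smooth section $s$, and an operator $B$ preserving smooth sections, set
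\[
\nn{s}_k=\sum_I\frac{\rho^{|I|}\|\nabla_Is\|}{M_{|I|+k}},\qquad
\nn{B}=\sum_I\frac{\rho^{|I|}\|\delta_IB\|}{M_{|I|}} .
\]
Since $\binom nj\le\binom{n+k}j$, we have $\binom njM_jM_{n-j+k}\le M_{n+k}$. Together with the Leibniz rule this gives
\begin{equation}\label{norms}
\nn{BB'}\le\nn B\,\nn{B'},\qquad\nn{Bs}_k\le\nn B\,\nn s_k,\qquad\nn{\nabla_js}_{k+1}\le\rho^{-1}\nn s_k .
\end{equation}
Also $\nn s_{k+1}\le\nn s_k$ and $\|s\|\le M_k\nn s_k$. We call $B$ \emph{regular} if $\nn B<\infty$ for some $\rho$. We use this term also for operators between Sobolev spaces, with the corresponding operator norms.

\emph{Step 2: differential operators and inverses.} Let $B$ be a differential operator of order $0$ or $1$ with $C^M$ coefficients. Since $\nabla_j$ has scalar symbol, $\delta_IB$ has at most the same order. If $B$ differentiates only along $X$, so does $\delta_IB$, since horizontal lifts are projectable.

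In a chart, $\delta_j$ acts on the coefficients of $B$ as a first order operator with $C^M$ coefficients. The inequalities \eqref{norms} hold equally for coordinate derivatives and supremum norms, and they show that the coefficients of $\delta_IB$ are bounded by $L^{|I|+1}M_{|I|}$. So $B$ is regular as a map into $L^2$ from $L^2$, from $H^1$, or from the vertical Sobolev space $H^1_X$, as appropriate. The same argument gives $\nn f_0<\infty$ for small $\rho$.

Now let $B$ be regular and invertible, with inverse preserving smooth sections. Let $\Sigma_n$ be the part of $\nn{B^{-1}}$ with $|I|\le n$. The identities $\delta_I(BB^{-1})=0$, $|I|\ge1$, give
\[
\Sigma_n\le\|B^{-1}\|\big(1+(\nn B-\|B\|)\Sigma_{n-1}\big).
\]
As $\nn B-\|B\|\to0$ when $\rho\to0$, we get $\nn{B^{-1}}\le2\|B^{-1}\|$ for small $\rho$.

\emph{Step 3: the operators in \eqref{rec}.} Apply Step 2 to $D_X-z:H^1_X\to L^2$, for $z$ on a small circle about $0$. Contour integration shows that $p$ and $G_X$ are regular on $L^2$. Since $M_{n+1}\le L^{n+1}M_n$, so is $\delta_jp$. Hence $[D_H,p]=\sum_jc_j\delta_jp+[e,p]$ and $\Theta$ are regular.

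For $\lambda\in\Gamma$ the operator
\[
T_0D_X+D_H-\Theta-\lambda:H^1\to L^2
\]
is therefore regular. It is invertible by the proof of Lemma \ref{res}, and its inverse preserves smooth sections by elliptic regularity. The product of this inverse with $p$ is $R_\lambda$. So $R_\lambda$ is regular on $L^2$, uniformly for $\lambda\in\Gamma$.

\emph{Step 4: the recursion.} Fix $\rho$ small enough for $f$ and for all these operators, and put $x_k=\nn{u_k}_k$. Then $x_0$ and $x_1$ are bounded on $\Gamma$. For $k\ge1$, \eqref{rec} and \eqref{norms} give
\[
\nn{qu_{k+1}}_{k+1}\le L(x_k+x_{k-1}),\qquad
\nn{pu_{k+1}}_{k+1}\le L\big(\nn{qu_{k+1}}_{k+1}+x_k\big),
\]
with $L$ independent of $k$ and $\lambda$. So $x_k$ grows at most geometrically. After increasing $L$, we obtain $\|u_k\|+\|D_Hu_k\|\le L^{k+1}M_k$. By \eqref{err} and Lemma \ref{res},
\[
\Big\|(\DT-\lambda)^{-1}f-\sum_{k<N}T^{-k}u_k\Big\|\le L^{N+1}M_N|T|^{-N}
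\]
for all $N\ge0$, $\lambda\in\Gamma$ and $\Re T\ge T_0$. The proposition now follows from \eqref{PT}.
\end{proof}

\subsection{End of the proof}

Let $n=\dim\sE_2-\dim\sE_\infty$ at the given point of $S$. For analytic sections $f_0,\dots,f_n$ and $f_0',\dots,f_n'\in L^2$, the function
\[
F(T)=\det\big(\langle\DT P_Tf_i,f'_j\rangle\big)_{0\le i,j\le n}
\]
belongs to $\mathcal A$ by Proposition \ref{gev}. For large real $T$, Lemma \ref{diag} shows that $\DT P_T=U_tH(t)U_t^*$ is the sum of a bounded operator of rank $n$ and an operator of norm $O(T^{-\infty})$. Hence $F(T)=O(T^{-\infty})$ on the real axis, and $F=0$ by Lemma \ref{uniq}.

Analytic sections are dense in $L^2$, so $\DT P_T$ has rank at most $n$ for all $T\ge T_0$. This says that $\dim\ker\DT\ge\dim\sE_\infty$. If the $\sE_r$ are bundles, the blocks $t^{r-1}H_r(t)$ in \eqref{block} have total rank $n$ for small $t>0$, uniformly on $S$. Therefore $H_\infty(t)=0$, and $U_tV_t$ maps $\sE_\infty$ onto $\ker\DT$. By \eqref{rel}, formula \eqref{corr} becomes \eqref{LZ}.\qed

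\section{The proof of Theorem \ref{C}(2) and Proposition \ref{D}}

Both constructions use products of circles $\mathbb R/2\pi\mathbb Z$, with flat metrics and periodic spinors. Section 6.1 produces an exponentially small eigenvalue of prescribed sign. Section 6.2 treats pages of varying rank.

\subsection{Exponentially small eigenvalues}

Let $X$ have coordinate $x$ and let $Y$ have coordinates $(y,y_2)$. Let $e_0,e_+,e_-$ be an orthonormal basis of $\mathbb C^3$. For real functions $v,w$ of $y$, put $\varphi_\pm=v\pm w$ and
\[
ae_0=0,\qquad ae_\pm=\pm\tfrac14e_\pm,\qquad\beta e_0=\varphi_+e_++\varphi_-e_-,\qquad\beta e_\pm=0 .
\]
Write $\beta=\omega_1+i\omega_2$ with $\omega_j$ skew-Hermitian. The connection $d+ia\,dx+\omega_1dy+\omega_2dy_2$ is unitary, and for a suitable orientation its Dirac operator is
\[
\DT=\begin{pmatrix}T(-i\partial_x+a)&-\partial_y+i\partial_{y_2}+\beta^*\\
\partial_y+i\partial_{y_2}+\beta&-T(-i\partial_x+a)\end{pmatrix}.
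\]
Thus $\cK=\mathbb Ce_0$, and $D_1$ is the untwisted Dirac operator of $Y$. The space $\sE_2$ is spanned by the constants $\sigma^+=(e_0,0)$ and $\sigma^-=(0,e_0)$. As $\beta^*e_0=0$, we have $\DT\sigma^-=0$. So $H(1/T)$ has the eigenvalue $0$ and one further eigenvalue $\lambda(T)$. We may choose an eigensection $\xi_T\perp\sigma^-$ of $\DT$ for $\lambda(T)$ that tends to $\sigma^+$.

Put $\mu=T/4$, $G_\mu=(\mu^2-\partial_y^2)^{-1}$ and $g_\pm=G_\mu\varphi_\pm$. The function $\mu(\varphi_+g_+-\varphi_-g_-)$ has mean value
\[
h(T)=\frac{2\mu}\pi\int_0^{2\pi}v\,G_\mu w\,dy .
\]
Let $r(y)$ be the periodic function of mean zero with $r'=\mu(\varphi_+g_+-\varphi_-g_-)-h(T)$, and set
\[
\Psi=\big(e_0+g_+'e_++g_-'e_-,\ \ re_0+\mu g_+e_+-\mu g_-e_-\big).
\]
Substitution gives $\DT\Psi=h(T)\sigma^+$, and $\Psi=\sigma^++O(1/T)$. Pairing with $\xi_T$, we get $\lambda(T)\langle\Psi,\xi_T\rangle=h(T)\langle\sigma^+,\xi_T\rangle$. Hence
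\begin{equation}\label{lam}
\lambda(T)=h(T)(1+o(1)).
\end{equation}

Since $C^M$ is not quasi-analytic, it contains a nonzero $\phi\ge0$ supported in $[0,\frac12]$. Let $\nu$ be a signed measure on $[\frac12,1]$ of total variation at most $1$. Take $v(y)=\phi(-y)$ and $w=\phi*\nu$. These functions are of class $C^M$ and have disjoint supports. At distance $d\le2$ the kernel of $G_\mu$ is
\[
\frac{\cosh\mu(\pi-d)}{2\mu\sinh\pi\mu}=\frac{e^{-\mu d}}{2\mu}\big(1+O(e^{-2\mu})\big).
\]
Therefore, uniformly in $\nu$,
\begin{equation}\label{h}
h(T)=\frac1\pi\Big(\int e^{-\mu y}\phi(y)\,dy\Big)^2\Big(\int e^{-\mu y}d\nu(y)+O(e^{-2\mu})\Big).
\end{equation}
In particular $\lambda(T)=O(e^{-T/8})$. So $H(t)=O(t^\infty)$, the $D_r$ vanish for $r\ge2$, and $\sE_\infty=\sE_2$. By Theorem \ref{A}, $R_e(T)=\frac12\operatorname{sgn}\lambda(T)$. Since the metric is flat, $\mathrm{CS}_e(T)=0$, and $\eta(\DT)-\operatorname{sgn}\lambda(T)$ is constant for large $T$.

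If $\nu$ is the unit mass at $1$, then $\lambda(T)>0$ for large $T$, by \eqref{lam} and \eqref{h}. This proves (a).

For (b), let $\nu$ have mass $(-1)^j\varepsilon_j$ at $d_j=\frac12+2^{-j}$, $j\ge1$. Start with $\varepsilon_1=\frac12$. Given $\varepsilon_1,\dots,\varepsilon_j>0$, choose $\mu_j>j$ so large that, at $\mu=\mu_j$, the earlier masses and the error term contribute less than $\frac14\varepsilon_je^{-\mu_jd_j}$ in modulus to the last factor of \eqref{h}. This is possible because $d_j<d_i\le1$ for $i<j$. Then require $\varepsilon_i\le2^{-i-1}\varepsilon_je^{-\mu_jd_j}$ for all $i>j$. With these choices $h(4\mu_j)$ has sign $(-1)^j$, so $\eta(\DT)$ has no limit.\qed

\subsection{Pages of varying rank}

Let $X,Y,S$ be circles with coordinates $x,y,\theta$. On $\mathbb Ce_0\oplus\mathbb C^3$ take the connection $d+ia\,dx+ib(\theta)\,dy$, where
\[
a=\begin{pmatrix}0&0\\0&a_1\end{pmatrix},\qquad
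b=\begin{pmatrix}0&v^*\\v&b_1\end{pmatrix},\qquad
a_1+zb_1=\frac12\begin{pmatrix}0&-z&1\\-z&1&0\\1&0&0\end{pmatrix},
\]
and $v=\big(\tfrac12(\alpha-\gamma^2),\gamma,1\big)^{\mathsf T}$ with $\alpha=1-\cos\theta$ and $\gamma=\pm\sin\theta$. The two signs give the two families. The eigenvalues of $a_1$ are $\pm\frac12$, so $\cK=\mathbb Ce_0$. The bundle $\sE_2$ consists of the constant multiples of $e_0$ in each chirality, and $\nabla^2=d$.

On constant sections $\DT^+=Ta+ib$. With $\Psi=\big(1,-i(Ta_1+ib_1)^{-1}v\big)$ we find $\DT^+\Psi=he_0$, where $h=t\,v^*(a_1+itb_1)^{-1}v$. Since
\[
(a_1+zb_1)^{-1}=2\begin{pmatrix}0&0&1\\0&1&z\\1&z&z^2\end{pmatrix},
\]
this gives
\[
h=2t\big(1-t^2-\cos\theta\pm2it\sin\theta\big).
\]
Applying $U_t^*$ to $\DT^+\Psi=he_0$ and using $\Psi=e_0+O(t)$, we obtain $H^+(t)=h\,(1+O(t))$, uniformly in $\theta$.

For $\theta\ne0$ it follows that $D_2^+=2(1-\cos\theta)$ and $\sE_3=0$. For $\theta=0$ it follows that $D_2=D_3=0$, $D_4^+=-2$ and $\sE_5=0$. None of these depends on the sign of $\gamma$. On the other hand, for $0<t<1$ the loop $\theta\mapsto h$ is an ellipse around $0$ with winding number $\mp1$. In particular $\DT$ is invertible for large $T$.

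By Theorem \ref{A} and Lemma \ref{fin}, $R_e(T)\equiv\widetilde{\mathrm{ch}}(\nabla,d)$, where $\nabla$ is a connection for which $H/|H|$ is parallel. The integral of this form over $S$ is the winding number of $H^+$, up to a universal sign. This proves Proposition \ref{D}.\qed

\end{document}
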